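\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ent}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\title{Capacity of Dense $K$-user Gaussian Interference Channels with Constant Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the real $K$-user Gaussian interference channel with many users, at any fixed SNR $P$ and with no time variation. The nodes are placed at random in a $d$-dimensional cube, the cross gains are an analytic function $h$ of the node positions, and the direct gains are independent continuous random variables. We show that the sum capacity is governed by one integer, the rank $\rho$ of the reciprocal kernel $1/h$. If $\rho$ is finite, the capacity per user is $\frac{1}{4\rho}\log(1+P)$ to within a constant. If $\rho$ is infinite, the capacity per user tends to zero at every SNR, although the sum capacity is at least $K/(\log K)^d$. In the plane, for instance, bounded path loss with exponent four gives each user $\frac1{16}\log P+O(1)$, while any exponent that is not a multiple of four gives zero. The achievable scheme turns irrational gains into integers by beamforming. The converse holds for arbitrary codes.
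\end{abstract}

\section{Introduction}
The two-user Gaussian interference channel is understood fairly well. Its capacity is known under very strong and strong interference \cite{Carleial,Sato,HK}, and to within one bit in general \cite{ETW}. With more users, the interfering signals can be aligned, and much less is known. Recent uncomputability results for Gaussian networks \cite{Uncomp} suggest that explicit answers should be sought for natural ensembles of channels.

At finite SNR, alignment over constant channels has relied on lattices. If the cross gains are integers, the interference at each receiver is a single lattice point, however many users there are \cite{BPT,SJVJ}. Jafarian and Vishwanath \cite{JV} combine this observation with algebraic codes and obtain rates at every SNR. They enlarge the useful class of matrices by scaling rows and columns, and they handle real gains by rounding. The rounding error acts as noise whose power grows with both $K$ and $P$. They leave open how good such schemes are at finite SNR, for lack of outer bounds. Ordentlich and Erez \cite{OE} obtain further rates for integer cross gains, and Ordentlich, Erez and Nazer \cite{OEN} approximate the sum capacity of the symmetric channel outside an outage set.

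Beyond these cases, two kinds of results are available. The first fixes $K$ and lets $P$ grow. Then $K/2$ degrees of freedom (DoF) are achievable with time-varying gains \cite{CJ} and with almost all constant gains \cite{MGMK}, but not with nonzero rational gains \cite{EO}; see also \cite{WSV}. The second fixes $P$ and lets $K$ grow. Jafar \cite{Jafar} and Johnson, Aldridge and Piechocki \cite{JAP} find the capacity per user of dense networks in this limit. Their results use ergodic alignment \cite{NGJV}, and so they need phases that vary in time. Grokop, Tse and Yates \cite{GTY} instead use propagation delays and a bandwidth that grows with $K$.

This paper treats dense networks in which nothing varies with time or frequency. We determine their capacity per user to within a constant, for every analytic propagation law. The answer is positive for some laws, although the gains are irrational and the positions are random, and it is zero for all the others. We know of no earlier result of either kind for this model.

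Section \ref{sec:model} gives the model and Section \ref{sec:prelim} the notation. Section \ref{sec:main} explains the approach and states the results. Section \ref{sec:cost} develops the entropy inequalities behind the converse. Section \ref{sec:back} returns to the interference channel and proves the theorems, and Section \ref{sec:conc} concludes.

\section{Channel Model}
\label{sec:model}
Receiver $i$ of the $K$-user channel observes
\begin{equation}
Y_i=\sum_{j=1}^K H(i,j)X_j+Z_i ,
\end{equation}
where all quantities are real and $Z_i$ is white Gaussian noise of unit variance. Every codeword has average power at most $P$. The matrix $H$ is constant in time and known to all nodes. The messages are independent, and there is no feedback or cooperation. We write $C_K(P)$ for the sum capacity under vanishing average error probability.

Let $\Q=[0,1]^d$. Receiver $i$ is located at $r_i\in\Q$ and Transmitter $j$ at $t_j\in\Q$. The gains are
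\begin{equation}
H(i,j)=h(r_i,t_j)\quad (i\ne j),\qquad H(i,i)=\gamma_i .
\end{equation}
The kernel $h$ is real analytic and nonzero on a neighborhood of $\Q\times\Q$. We fix $B\ge1$ with $1/B\le|h|\le B$ on $\Q\times\Q$. In the \emph{dense network}, the positions $r_1,t_1,r_2,t_2,\dots$ are independent and uniform on $\Q$. The direct gains $\gamma_1,\gamma_2,\dots$ are i.i.d., independent of the positions, and have a bounded density on $[-B,B]$. The $K$-user channel consists of the first $K$ pairs.

\section{Preliminaries and Notations}
\label{sec:prelim}
Logarithms are natural. The Euclidean norm is $|\cdot|$. For a random vector $U$ in $\R^n$ we put $\|U\|=(\E|U|^2/n)^{1/2}$, and $\ent(U)$ is its differential entropy divided by $n$. The letter $Z$, with or without indices, denotes a standard Gaussian vector that is independent of what it is added to.

\begin{defin}
Let $g=1/h$. The \emph{reciprocal rank} $\rho\in\{1,2,\dots,\infty\}$ is the supremum of the ranks of the matrices $[g(r_a,t_b)]_{a,b}$ over all finite collections of points of $\Q$.
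\end{defin}

\begin{lem}
\label{lem:rank}
\begin{enumerate}
\item If $\rho<\infty$, there are continuous maps $\bu,\bv:\Q\to\R^\rho$ with $g(r,t)=\langle\bu(r),\bv(t)\rangle$.
\item Let $k\le\rho$ be finite and $\Delta=\det[g(r_a,t_b)]_{a,b\le k}$. There are $c_1,\vartheta>0$ such that the set $\{|\Delta|\le y\}\subset\Q^{2k}$ has measure at most $c_1y^{\vartheta}$ for all $y>0$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, take an invertible $\rho\times\rho$ matrix $G_0=[g(r_a,t_b)]$. Bordering it with a row for $r$ and a column for $t$ gives a singular matrix. Hence $g(r,t)=[g(r,t_b)]_b\,G_0^{-1}[g(r_a,t)]_a$.

For the second part, $\Delta$ is analytic and not identically zero. By the Weierstrass preparation theorem, near each point and in suitable linear coordinates, it is a nonvanishing function times a monic polynomial in one coordinate. A monic polynomial of degree $m\ge1$ has modulus at most $y$ on a set of length at most $2my^{1/m}$. Compactness finishes the proof.
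\end{proof}

\section{Our Approach and Main Results}
\label{sec:main}
The achievable scheme has two steps.

\smallskip
\noindent{\bf Step 1:} Over $m$ channel uses, Transmitter $j$ sends an integer multiple of a vector $\bv_j\in\R^m$, and Receiver $i$ projects on a vector $\bu_i$. This replaces $H(i,j)$ by $H(i,j)\langle\bu_i,\bv_j\rangle$. For $m=1$ it is a scaling of rows and columns, as in \cite{JV}. For $m=\rho$, Lemma \ref{lem:rank} lets us make every cross gain equal to one, wherever the nodes are.

\smallskip
\noindent{\bf Step 2:} Each receiver reduces its observation modulo the integers. The interference disappears and a single-user channel remains.

\smallskip
Step 2 is in the spirit of \cite{SJVJ,JV,OE}, and beamforming has been combined with lattice alignment in \cite{NCNC}. The new point is that the number of channel uses needed is the rank of the entrywise reciprocal of the gains, which need not grow with $K$. Our main result says that no code does essentially better.

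\begin{thm}
\label{thm:main}
The following hold almost surely in the dense network, for every $P>0$.
\begin{enumerate}
\item If $\rho<\infty$, then $\liminf_K C_K(P)/K>0$ and
\[
\frac{\log(1+P)}{4\rho}-c\ \le\ \liminf_{K\to\infty}\frac{C_K(P)}{K}\ \le\ \limsup_{K\to\infty}\frac{C_K(P)}{K}\ \le\ \frac{\log(1+P)}{4\rho}+c .
\]
The constant $c$ depends only on $h$ and on the law of the direct gains.
\item If $\rho=\infty$, then $C_K(P)/K\to0$, and $C_K(P)\ge K/(\log K)^d$ for all large $K$.
\end{enumerate}
\end{thm}

Thus, when $K$ grows before $P$, each user has exactly $1/(2\rho)$ DoF. Half a degree of freedom survives only if $h(r,t)$ is a product of a function of $r$ and a function of $t$.

\begin{ex}
Consider bounded path loss with exponent $\alpha>0$,
\[
h(r,t)=\left(1+|r-t|^2/\delta^2\right)^{-\alpha/4}.
\]
If $\alpha$ is a multiple of four, then $g$ is a polynomial and $\rho<\infty$. For $\alpha=4$, expanding $|r-t|^2$ gives $\rho=d+2$. In the plane each user therefore gets $\frac1{16}\log P+O(1)$.

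For every other $\alpha$ we have $\rho=\infty$, and the capacity per user tends to zero. To see this, restrict $g$ to a line, where it has the form $f(r-t)$. If the rank were finite, the derivatives of $f$ would be linearly dependent. Then $f$ would solve a linear differential equation with constant coefficients and would be entire. But $f$ has a branch point at $\delta\sqrt{-1}$.
\end{ex}

\begin{ex}
Let $d=1$. The Cauchy kernel $h=1/(2+r-t)$ has $\rho=2$ and gives each user $\frac18\log P+O(1)$. The kernel $h=2+r-t$ has rank two itself, but $\rho=\infty$ by the argument above.
\end{ex}

Theorem \ref{thm:main} follows from an inner and an outer bound. The inner bound applies to every matrix and every $K$.

\begin{thm}
\label{thm:inner}
Let $H$ be any real $K\times K$ matrix. Let $\bu_i,\bv_j\in\R^m$ satisfy $|\bu_i|\le\Gamma$ and $|\bv_j|\le1$. Let $q\ge1$ be an integer with $\Gamma^2q^4\le mP$ and
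\[
\sum_{j\ne i}\operatorname{dist}\big(H(i,j)\langle\bu_i,\bv_j\rangle,\Z\big)^2\le q^{-4}\qquad\text{for all }i .
\]
Then the rates $R_i=\frac1m \mathsf R_q\big(H(i,i)\langle\bu_i,\bv_i\rangle\big)$ are simultaneously achievable. Here $\mathsf R_q:\R/\Z\to[0,\log q]$ depends only on $q$, and
\begin{equation}
\label{eq:avg}
\E\,\mathsf R_q(\theta)\ge\log q-\log D-3
\end{equation}
whenever $\theta \bmod 1$ has a density bounded by $D$.
\end{thm}

The outer bound needs no randomness. Call the positions \emph{equidistributed} if the fraction of the pairs $(r_i,t_i)$, $i\le K$, in each dyadic subcube of $\Q\times\Q$ tends to its volume.

\begin{thm}
\label{thm:outer}
Let the positions be equidistributed, and let the direct gains be arbitrary numbers in $[-B,B]$. For every integer $1\le k\le\rho$ and every $P>0$,
\[
\limsup_{K\to\infty}\frac{C_K(P)}K\le\frac{\log(1+kP)+54B^6}{4k}.
\]
\end{thm}

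The idea of the converse is as follows. A receiver that hears many users loses almost nothing if we add integer multiples of a few more interfering signals. We show that a typical codeword can be reproduced, up to a small error, from the signals of transmitters clustered at a nearby point. We do this at $k$ different points. Suitably weighted differences of the reproductions are small, and up to known vectors they are integer combinations of interference. So even their real multiples are harmless. Inverting a $k\times k$ matrix of values of $g$ then produces one vector that serves $k$ pairs of users at once, up to harmless terms. These $2k$ users must share the capacity of a single channel.

\section{The Cost of Additional Interference}
\label{sec:cost}
All bounds in this section are uniform in the block length $n$.

\begin{defin}
A \emph{labelled vector} is a random vector $U\in\R^n$ with $\|U\|<\infty$, together with a random variable $O_U$, its label. An unlabelled vector has a constant label. A sum of independent labelled vectors carries all of their labels. Let $N$ be a labelled vector that has a summand $\tau Z$ with $\tau>0$. The \emph{cost} of $U$ against $N$ is
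\[
c(U\,|\,N)=\tfrac1n I(U;U+N\,|\,O_U,O_N)=\ent(U+N\,|\,O_U,O_N)-\ent(N\,|\,O_N),
\]
where $(U,O_U)$ and $(N,O_N)$ are always taken to be independent.
\end{defin}

A label plays the role of a genie. Copies of a labelled vector include copies of its label, and $U^{[m]}$ denotes the sum of $m$ independent copies of $U$. Costs are unchanged if $U$ and $N$ are multiplied by the same nonzero number. The next rules belong to the standard calculus of entropies of sums \cite{Tao,KM}; inequalities of this kind were applied to interference channels in \cite{EO,WSV}.

\begin{lem}
\label{lem:rules}
\begin{enumerate}
\item[(a)] For independent $U,U'$, we have $c(U+U'|N)=c(U|N)+c(U'|N+U)$ and $c(U|N+U')\le c(U|N)$. Hence
\[
c(U|N)\le c(U+U'|N)\le c(U|N)+c(U'|N),\qquad c(U|N)\le c(U'|N)+c(U|N+U').
\]
\item[(b)] For possibly dependent $U,U'$ with a common label, and independent $N,N'$,
\[
c(U+U'|N+N')\le c(U|N)+c(U'|N').
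\]
\item[(c)] $c(U|\tau Z)\le\frac12\log(1+\|U\|^2/\tau^2)$.
\item[(d)] Adding a function of $O_U$ to $U$ does not change its cost. Erasing the label $O_U$ does not decrease the cost, and increases it by at most $I(U;O_U)/n$.
\item[(e)] $c(U|U^{[m]}+\tau Z)\le\frac1{2m}\log(1+m^2\|U\|^2/\tau^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (d) follow from the chain rule and data processing, and (c) is the Gaussian bound. For (b), reveal both $U+N$ and $U'+N'$; they are independent given $U$, $U'$ and the labels. For (e), write $c(U^{[m]}|\tau Z)=\sum_{l<m}c(U|U^{[l]}+\tau Z)$. The terms decrease with $l$, and (c) bounds the sum.
\end{proof}

\subsection{Integer Combinations}
\begin{lem}
\label{lem:int}
For each $z\in\Z$ and $a,\tau,\eta>0$, the following holds for all $m\ge m_0(z,a,\tau,\eta)$. Every unlabelled $X$ with $\|X\|\le a$ satisfies $c(zX|X^{[m]}+\tau Z)\le\eta$.
\end{lem}
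\begin{proof}
The case $z=1$ is (e). For $z=-1$, give $-X$ the label $O=X+X^{[l]}+\sigma Z'$, where the three summands are independent. Then $-X=X^{[l]}+\sigma Z'-O$. By (d), (a) and (c),
\[
c(-X|X^{[m]}+\tau Z)\le c(X|X^{[l]}+\sigma Z')+l\,c(X|X^{[m]}+\tau Z)+\frac{\sigma^2}{2\tau^2}.
\]
Choose $\sigma$ small, then $l$ large, then $m$ large, and use (e). For $|z|>1$, the vector $zX$ is a sum of $|z|$ equal terms $\pm X$. Split the noise into $|z|$ independent parts and apply (b).
\end{proof}

\begin{lem}
\label{lem:absorb}
Let $X_1,\dots,X_K$ be independent and unlabelled, with $\|X_j\|\le\sqrt P$. Let $|h_j|\le B$ for all $j$, fix $i$, and put $N=\sum_{j\ne i}h_jX_j+Z$. There are numbers $\delta_j\ge c(h_jX_j|N)$ with
\begin{equation}
\label{eq:delta}
\sum_{j=1}^K\delta_j\le\log(1+2K^2B^2P)
\end{equation}
and with the following property. Let $G$ be a vector with label $O$, of the form
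\[
G=\sum_e z_e h_{j_e}X^{e}+\varphi(O)+F .
\]
Here the $X^e$ are independent copies of $X_{j_e}$, the $z_e$ are integers with $\sum_e|z_e|\le M$, and $F$ may depend on all of these. Then, for every $\eta>0$,
\[
c(G|N)\le m\max_e\delta_{j_e}+\eta+\|F\|^2 ,
\]
where $m$ depends only on $M,\eta,B,P$.
\end{lem}
\begin{proof}
Let $N^\circ=\sum_{j\ne i}h_jX_j+Z/\sqrt2$ and $\delta_j=c(h_jX_j|N^\circ)$. For $j\ne i$, rule (a) bounds $\delta_j$ by the cost of $h_jX_j$ against the part of $N^\circ$ formed by the Gaussian term and the earlier users. These costs add up to $c(\sum_{j\ne i}h_jX_j|Z/\sqrt2)$. Bounding this and $\delta_i$ by (c) gives (\ref{eq:delta}).

Since $N$ has the law of $N^\circ+Z'/\sqrt2$, rules (d), (b), (a) and (c) give
\[
c(G|N)\le\sum_e c(z_eh_{j_e}X_{j_e}|N^\circ)+\|F\|^2 .
\]
At most $M$ terms are nonzero. Add $m_0$ copies of $h_{j_e}X_{j_e}$ to $N^\circ$, at a cost of at most $m_0\delta_{j_e}$. By Lemma \ref{lem:int}, for $m_0$ large the $e$th term is then at most $m_0\delta_{j_e}+\eta/M$.
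\end{proof}

\subsection{Reproducing a Signal from Its Neighbors}
Fix integers $A\ge2$ and $\mu\ge1$, and put $J=A^{A+2}+1$ and $L=\mu J+A$. Given unlabelled vectors $X_{(1)},\dots,X_{(J)}$ with $\|X_{(p)}\|\le\sqrt P$, define
\begin{equation}
\label{eq:S}
S_J=X_{(J)},\qquad S_p=X_{(p)}+\sum_{e=0}^{L}2^eS_{p+1}^{e} .
\end{equation}
All summands are independent, and the $S^e_{p+1}$ are copies of $S_{p+1}$. Thus $S_p$ is a combination of independent copies of $X_{(p)},\dots,X_{(J)}$. Its coefficients are positive integers whose sum is at most $2^{(L+1)J}$.

The next lemma finds a level $p$ at which $S_{p+1}$ hides $X_{(p)}$, even though the noise shrinks exponentially with $p$.

\begin{lem}
\label{lem:level}
Let the sequence of laws of $X_{(1)},\dots,X_{(J)}$ be drawn at random from a finite list, and let $\E_*$ denote the average over this draw. There is a level $p$ with $A^2\le p<J$ such that
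\[
\E_*\,c\big(X_{(p)}\,|\,S_{p+1}+2^{-\mu p}Z\big)\le P4^{-A}+\frac{4\mu}{A-1}.
\]
\end{lem}
\begin{proof}
For unlabelled $N$ and $l\in\Z$, define
\[
\phi(N,l)=\ent(N+2^{1-l}Z)-\ent(N+2^{-l}Z)=c\big(\sqrt3\,2^{-l}Z'\,|\,N+2^{-l}Z\big).
\]
This lies in $[0,\log2]$, and it does not increase when an independent vector is added to $N$. By scaling, $\phi(2N,l)=\phi(N,l+1)$. Put $\Theta_p(l)=\E_*\phi(S_p,l)$. The summand $2^{l'-l}S_{p+1}^{l'-l}$ in (\ref{eq:S}) shows that
\begin{equation}
\label{eq:mono}
\Theta_p(l)\le\Theta_{p+1}(l')\qquad\text{for }-A<l\le l'\le\mu J .
\end{equation}
In particular, $f_p=\Theta_p(\mu p)$ is nondecreasing in $p$.

From the definitions,
\[
c(X|N+2^{-l}Z)-c(X|N+2^{1-l}Z)=\phi(N,l)-\phi(N+X,l).
\]
We sum this over $-A<l\le\mu p$ with $X=X_{(p)}$ and $N=S_{p+1}$. Since $X_{(p)}+S_{p+1}^0$ is a summand of $S_p$, and since $c(X|N+2^AZ)\le P4^{-A}$, the average cost in the statement is at most
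\begin{equation}
\label{eq:leak}
P4^{-A}+\sum_{l=1-A}^{\mu p}\big[\Theta_{p+1}(l)-\Theta_p(l)\big].
\end{equation}

Consider the $A$ windows $[J_1,J_2)=[A^e,A^{e+1})$ for $e=2,\dots,A+1$. The differences $f_{J_2+1}-f_{J_1}$ add up to at most $2\log2$. Choose a window where this difference is at most $(2\log2)/A$, and add the sums in (\ref{eq:leak}) over its levels $p$. For each $l$, the terms telescope in $p$.

Each of the $\mu J_1+A$ values $l\le\mu J_1$ contributes at most $\log2$. A value $l>\mu J_1$ contributes $\Theta_{J_2}(l)-\Theta_{p'}(l)$, where $p'=\lceil l/\mu\rceil>J_1$. By (\ref{eq:mono}), we have $\Theta_{J_2}(l)\le f_{J_2+1}$ and $\Theta_{p'}(l)\ge f_{p'-1}\ge f_{J_1}$. There are at most $\mu J_2$ such values. The total is therefore at most $(3\mu J_1+A)\log2\le4\mu J_1$. The window has $(A-1)J_1$ levels, so one of them satisfies the claim.
\end{proof}

\subsection{Several Receivers Served by One Vector}
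The last lemma bounds the total information that $k$ receivers can draw from one vector $W$. The power of $W$ may be enormous, and it does not appear in the bound.

\begin{lem}
\label{lem:share}
Let $s\ge s_0(k,B,P)$ be an integer. Let $T_1,\dots,T_k,W$ have a common label, given which $T_1,\dots,T_k$ are independent. Suppose that $\|T_a\|\le2B^2\sqrt P$ and $\|W\|\le2^s$. Take independent copies of the whole family, indexed by $l=0,\dots,s^2$, and define
\[
V_a=\sum_{l=0}^{s^2}2^{-l}(T_a^{l}-W^{l}),\qquad G_a=V_a^{[s^2]} .
\]
Then
\[
\sum_{a=1}^k c(T_a\,|\,G_a+Z/B)\le\tfrac12\log(1+kP)+27B^6 .
\]
\end{lem}
\begin{proof}
Let $\ell\ge1$ be the least integer with $4^\ell\ge1+kP$. Put $\Lambda=s^2$, $\zeta=1/(\sqrt3B)$, and
\[
\Omega_{l_1}^{l_2}=\sum_{l=l_1}^{l_2}2^{-l}W^l,\qquad \Phi_a=\sum_{l<\ell}2^{-l}T_a^l,\qquad\Psi_a=\sum_{l=\ell}^{\Lambda}2^{-l}T_a^l .
\]
Let $\mathbf O$ collect all the labels. With $G_a$ independent of these copies, $\Phi_a+G_a+Z/B$ can be written as
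\[
(\Omega_0^\Lambda+\zeta Z_1)+(V_a+G_a+\zeta Z_2)+(-\Psi_a+\zeta Z_3).
\]
The three summands are independent given the copies and $\mathbf O$. Revealing them separately gives
\begin{equation}
\label{eq:three}
c(T_a|G_a+Z/B)\le c(\Phi_a|G_a+Z/B)\le\tfrac1nI(\Phi_a;\Omega_0^\Lambda+\zeta Z|\mathbf O)+c(V_a|G_a+\zeta Z)+c(\Psi_a|\zeta Z).
\end{equation}
We sum over $a$. By (e), the middle terms total $O(1/s)$, which is at most $1$ for large $s$. Since $\|\Psi_a\|\le2^{2-\ell}B^2\sqrt P$, rule (c) bounds the total of the last terms by $24B^6$.

The vectors $\Phi_a$ are independent given $\mathbf O$, and they depend only on the first $\ell$ copies. So the first terms total at most
\[
\ent(\Omega_0^\Lambda+\zeta Z|\mathbf O)-\ent(\Omega_\ell^\Lambda+\zeta Z|\mathbf O).
\]
As labelled vectors, $\Omega_\ell^\Lambda$ and $2^{-\ell}\Omega_0^{\Lambda-\ell}$ have the same law. Hence
\[
\ent(\Omega_\ell^\Lambda+\zeta Z|\mathbf O)=\ent(\Omega_0^{\Lambda-\ell}+2^\ell\zeta Z|\mathbf O)-\ell\log2\ \ge\ \ent(\Omega_0^{\Lambda-\ell}+\zeta Z|\mathbf O)-\ell\log2 .
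\]
The first terms therefore total at most $\ell\log2+c(\Omega_{\Lambda-\ell+1}^\Lambda|\zeta Z)$. The last cost is at most $1$ for large $s$, because $\|\Omega_{\Lambda-\ell+1}^\Lambda\|\le2^{\ell+s-s^2}$. Finally, $\ell\log2\le\frac12\log(1+kP)+\log2$.
\end{proof}

\section{Back to the Interference Channel}
\label{sec:back}

\subsection{Achievable Rates}
\begin{proof}[Proof of Theorem \ref{thm:inner}]
\leavevmode

{\bf Encoding Scheme:} The users employ independent random codebooks, with i.i.d.\ symbols $\xi_j$ uniform on $\{-q,\dots,q\}$. Transmitter $j$ sends the symbol $\xi_j$ as $\Gamma q\,\xi_j\bv_j$ over $m$ channel uses. Its power is at most $\Gamma^2q^4/m\le P$.

{\bf Decoding Scheme:} Receiver $i$ forms $\langle\bu_i,Y_i\rangle/(\Gamma q)$. The Gaussian noise now has variance at most $q^{-2}$, and the receiver adds noise to make it exactly $q^{-2}$. Reducing modulo one leaves
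\[
\theta_i\xi_i+F_i+Z/q\ \bmod 1,\qquad\theta_i=H(i,i)\langle\bu_i,\bv_i\rangle .
\]
The residual $F_i$ comes from the non-integer parts of the effective cross gains. It is independent of $\xi_i$ and has variance at most $q^{-2}$. The receiver treats it as noise.

Let $\psi(\theta)\ge1$ be the integral of the squared density of $\theta\xi+Z/q\bmod1$. The entropy of the output is at least $-\log\psi(\theta_i)$. Its entropy given $\xi_i$ is at most $\frac12\log(4\pi e/q^2)$. So we may take
\[
\mathsf R_q(\theta)=\big[\log q-\tfrac12\log(4\pi e)-\log\psi(\theta)\big]^+ .
\]
Let $\chi$ be the density of $Z/q\bmod1$. Then $\psi(\theta)=\E(\chi*\chi)((\xi-\xi')\theta)$, where $\xi'$ is an independent copy of $\xi$. A term with $\xi\ne\xi'$ integrates to $1$ over $\theta\in[0,1]$. A term with $\xi=\xi'$ equals $\sum_{l\in\Z}e^{-4\pi^2l^2/q^2}\le1+q$, and these terms have total probability $1/(2q+1)$. Thus $\int_0^1\psi\le2$, and Jensen's inequality gives (\ref{eq:avg}).
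\end{proof}

\subsection{The Outer Bound}
\begin{proof}[Proof of Theorem \ref{thm:outer}]
Consider a code of length $n$, with independent inputs $X_j\in\R^n$. Let $N_i$ be the interference plus noise at Receiver $i$, and put $I_i=c(\gamma_iX_i|N_i)$. By Fano's inequality, it suffices to bound the average of the $I_i$, uniformly in $n$ and in the code. Note that $I_i\le\frac12\log(1+B^2P)$. Below, $C$ denotes constants that depend only on $h,B,k,P$.

\smallskip
\noindent{\bf 1) Parameters.} With $\vartheta$ from Lemma \ref{lem:rank}, fix integers
\[
\nu\ge(dk+1)/\vartheta,\qquad\lambda=\nu+3,\qquad\mu\ge5\log_2\lambda .
\]
Let $A$ be a large integer, and let $J,L$ be as in (\ref{eq:S}). We will let $K\to\infty$ first and $A\to\infty$ afterwards. For $1\le p\le J$, a \emph{level-$p$ cube} is a dyadic subcube of $\Q$ of side $\varepsilon_p=2^{-\lambda^p}$.

By equidistribution, we can delete $o(K)$ users so that every product of two level-$J$ cubes contains the same number of pairs $(r_i,t_i)$. The deleted users contribute $o(K)$ to $\sum_iI_i$, and deleting them does not decrease any other $I_i$. We continue to write $K$ for the number of users.

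Draw a uniform point of $\Q$. For each $p$, draw independently a uniform user whose transmitter lies in the level-$p$ cube containing this point, and let $X_{(p)}$ have the law of its input. Lemma \ref{lem:level} provides a level $p\ge A^2$, which we now fix. Write
\[
x=\lambda^p,\qquad\varepsilon=\varepsilon_p=2^{-x},\qquad\sigma=2^{-\mu p}\le x^{-5},\qquad s=(\nu+1)x .
\]
Then $\varepsilon_{p+1}=\varepsilon^\lambda$. For large $A$ we also have $(L+1)J\le 2^{A^2}\le x$. So the coefficients of $S_{p+1}$ add up to at most $1/\varepsilon$.

\smallskip
\noindent{\bf 2) A random configuration.} Choose a uniform level-$p$ cube $\mathcal C$. Choose independent uniform points $\tilde r_1,\dots,\tilde r_k\in\Q$ and $\tilde t_1,\dots,\tilde t_k\in\mathcal C$. Given these points, make the following independent uniform choices.
\begin{itemize}
\item For each $u=(a,1)$ or $(a,2)$ with $a\le k$, choose a \emph{test user} $i(u)$. Its receiver lies in the level-$J$ cube containing $\tilde r_a$, and its transmitter lies in $\mathcal C$.
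\item For each $b\le k$ and each $p'\in\{p+1,\dots,J\}$, choose an \emph{auxiliary user} whose transmitter lies in the level-$p'$ cube containing $\tilde t_b$.
\end{itemize}
Let $\Sigma_b$ be the vector $S_{p+1}$ of (\ref{eq:S}) formed from the inputs of the auxiliary users with index $b$. We record four facts, with $\E_*$ now the average over the configuration.

First, each test user is uniform over all users. Hence $\E_*\sum_uI_{i(u)}=\frac{2k}K\sum_iI_i$.

Second, a test user and the auxiliary users with index $b$ have the same joint law as the users at levels $p,\dots,J$ in part 1. Hence
\begin{equation}
\label{eq:smallleak}
\E_*\,c(X_{i(u)}|\Sigma_b+\sigma Z)\le C/A .
\end{equation}

Third, let $\delta(i,j)$ be the numbers $\delta_j$ of Lemma \ref{lem:absorb} for Receiver $i$, with $h_j=h(r_i,t_j)$. Every choice above is made among at least $K\varepsilon_J^{2d}$ users. By (\ref{eq:delta}), if $i$ and $j$ are the outcomes of two different choices, then
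\begin{equation}
\label{eq:smalldelta}
\E_*\,\delta(i,j)\le\varepsilon_J^{-4d}K^{-1}\log(1+2K^2B^2P)\longrightarrow0\qquad(K\to\infty).
\end{equation}

Fourth, put $h_{ab}=h(\tilde r_a,\tilde t_b)$ and $g_{ab}=1/h_{ab}$. Call the configuration \emph{good} if $|\det[g_{ab}]|\ge\varepsilon^\nu$. The points have joint density at most $\varepsilon^{-dk}$. By Lemma \ref{lem:rank}, the configuration is good except with probability $C\varepsilon$. In that case the inverse matrix, defined by $\sum_bg_{a'b}\beta_{ba}=\mathbf 1\{a'=a\}$, has entries $|\beta_{ba}|\le C\varepsilon^{-\nu}$.

In parts 3--5 we fix a good configuration.

\smallskip
\noindent{\bf 3) The common vector.} For each $u$ and $b$, take a copy $X_u$ of $X_{i(u)}$, a copy $\Sigma_{u,b}$ of $\Sigma_b$, and a Gaussian vector $Z_{u,b}$, all independent. Define
\[
\tilde X_{u,b}=X_u+\sigma Z_{u,b},\qquad O_{u,b}=\tilde X_{u,b}+\Sigma_{u,b}.
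\]
We give $X_u$ the label $O_u=(O_{u,b})_{b\le k}$. The components of $O_u$ are independent given $X_u$, so
\begin{equation}
\label{eq:kappa}
\kappa_u:=\tfrac1nI(X_u;O_u)\le\sum_b c(X_{i(u)}|\Sigma_b+\sigma Z).
\end{equation}
For each $a\le k$, consider the differences
\begin{align}
D_{a,u,b}&=h_{ab}\tilde X_{u,b}-h_{a1}\tilde X_{u,1}\label{eq:D1}\\
&=(h_{ab}O_{u,b}-h_{a1}O_{u,1})-h_{ab}\Sigma_{u,b}+h_{a1}\Sigma_{u,1}.\label{eq:D2}
\end{align}
The points $\tilde t_b$ all lie in $\mathcal C$, so (\ref{eq:D1}) gives $\|D_{a,u,b}\|\le C(\varepsilon+\sigma)\le Cx^{-5}$. It also gives $\tilde X_{u,b}=g_{a'b}(h_{a'1}\tilde X_{u,1}+D_{a',u,b})$ for every $a'$. Therefore
\begin{equation}
\label{eq:ZF}
\sum_b\beta_{ba}\tilde X_{u,b}=\mathbf 1\{a'=a\}\,h_{a1}\tilde X_{u,1}+\sum_b\beta_{ba}g_{a'b}D_{a',u,b}\qquad\text{for all }a,a' .
\end{equation}

Let $\omega_a=h(r_{i(a,1)},t_{i(a,2)})$, and put $w_{(a,1)}=\gamma_{i(a,1)}/\omega_a$ and $w_{(a,2)}=1$. Define
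\[
T_a=w_{(a,1)}X_{(a,1)}+X_{(a,2)},\qquad W=\sum_{a=1}^k\ \sum_{u\in\{(a,1),(a,2)\}}\frac{w_u}{h_{a1}}\sum_b\beta_{ba}\tilde X_{u,b},
\]
with common label $(O_u)_u$. The $T_a$ are independent given this label. We have $\|T_a\|\le2B^2\sqrt P$, and $\|W\|\le C\varepsilon^{-\nu}\le2^s$ for large $A$. So Lemma \ref{lem:share} applies. Let $G_a$ be the vectors defined there.

\smallskip
\noindent{\bf 4) The vectors $G_a$ are harmless.} Let $i$ be $i(a,1)$ or $i(a,2)$, and let $|y|\le B$. We bound $c(yG_a|N_i)$.

By (\ref{eq:ZF}), $T_a-W$ is a real combination of the $D_{a,u,b}$, with coefficients at most $C\varepsilon^{-\nu}$, plus a vector of norm at most $C\sigma$. Hence $yG_a$ is a combination of at most $Cx^4$ copies of these differences, with coefficients at most $C\varepsilon^{-\nu}$, plus a vector of norm at most $Cx^2\sigma$. We modify this expression in two ways.

First, replace each coefficient by its integer part. This changes the vector by at most $Cx^4\cdot x^{-5}=C/x$ in norm. By (\ref{eq:D2}), what remains is a function of the labels plus an integer combination of terms $h_{ab}X^e$. The $X^e$ are independent copies of inputs of auxiliary users, and $b$ is the index of the user. For large $A$, the absolute values of the integers add up to at most $Cx^4\varepsilon^{-\nu-1}\le\varepsilon^{-\nu-2}$.

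Second, replace each $h_{ab}$ by the actual gain $h(r_i,t_j)$ of the auxiliary user $j$ concerned. These differ by at most $C\varepsilon_{p+1}=C\varepsilon^{\nu+3}$. So the vector changes by at most $C\varepsilon$ in norm.

Thus $yG_a$ has the form required in Lemma \ref{lem:absorb}, with $M=\varepsilon^{-\nu-2}$ and $\|F\|\le C/x$. Taking $\eta=1/A$ there, we get
\begin{equation}
\label{eq:harmless}
c(yG_a|N_i)\le m\sum_{j\text{ auxiliary}}\delta(i,j)+C/A .
\end{equation}
Since $p<J$, the number $m$ is bounded independently of $K$, $n$ and the code.

\smallskip
\noindent{\bf 5) The rates of the test users.} In the costs below, $X_u$ carries its label. By (d), this lowers the cost of a multiple of $X_u$ by at most $\kappa_u$.

For $i=i(a,1)$, add $\omega_a(X_{(a,2)}+G_a)$ to $N_i$ by (a). Then remove the original interference, divide by $\omega_a$, and reduce the Gaussian noise to $Z/B$. This gives
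\[
I_i\le\kappa_{(a,1)}+\delta(i,i(a,2))+c(\omega_aG_a|N_i)+c\big(w_{(a,1)}X_{(a,1)}\,|\,X_{(a,2)}+G_a+Z/B\big).
\]
For $i=i(a,2)$, add $\gamma_iG_a$ and divide by $\gamma_i$. This gives
\[
I_i\le\kappa_{(a,2)}+c(\gamma_iG_a|N_i)+c\big(X_{(a,2)}\,|\,G_a+Z/B\big),
\]
which is trivial if $\gamma_i=0$. By (a), the last terms of the two bounds add up to $c(T_a|G_a+Z/B)$. Lemma \ref{lem:share} bounds the sum of these over $a$.

\smallskip
\noindent{\bf 6) Averaging.} We average over the configuration, using (\ref{eq:smallleak}), (\ref{eq:smalldelta}), (\ref{eq:kappa}) and (\ref{eq:harmless}). Configurations that are not good contribute at most $C\varepsilon\le C/A$. We obtain
\[
\frac{2k}K\sum_iI_i\le\tfrac12\log(1+kP)+27B^6+\frac CA+o(1),
\]
where $o(1)$ tends to zero as $K\to\infty$ for fixed $A$, uniformly in $n$ and in the code. Letting $K\to\infty$ and then $A\to\infty$ proves the theorem.
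\end{proof}

\subsection{Dense Networks}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The positions are almost surely equidistributed. If $\rho<\infty$, the upper bound is Theorem \ref{thm:outer} with $k=\rho$. If $\rho=\infty$, let $k\to\infty$ there. It remains to prove the lower bounds.

Suppose that $\rho<\infty$. Take $\bu,\bv$ from Lemma \ref{lem:rank}, scaled so that $|\bv|\le1$, and let $\Gamma=\max|\bu|$. Use Theorem \ref{thm:inner} with $m=\rho$, $\bu_i=\bu(r_i)$ and $\bv_j=\bv(t_j)$. Every effective cross gain equals one. So, for $P\ge\Gamma^2/\rho$, we may take $q=\lfloor(\rho P/\Gamma^2)^{1/4}\rfloor$ for all $K$. The numbers $\theta_i=\gamma_ig(r_i,t_i)$ are i.i.d. They are bounded and have a bounded density, so their density modulo one is bounded by some $D$. By (\ref{eq:avg}) and the strong law of large numbers,
\[
\liminf_KC_K(P)/K\ge(\log q-\log D-3)/\rho
\]
almost surely, simultaneously for all such $P$. This is the stated lower bound, after enlarging $c$ to cover small $P$. It is positive for a large power $P'$. Transmitting at power $P'$ for a fraction $P/P'$ of the time gives positivity at every $P<P'$.

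Now suppose that $\rho=\infty$. Expand $g(r,t)=\sum_{\mathbf l}a_{\mathbf l}(r)\mathsf T_{\mathbf l}(t)$ in products of Chebyshev polynomials on $\Q$, indexed by $\mathbf l\in\Z_{\ge0}^d$, so that $|\mathsf T_{\mathbf l}|\le1$. Since $g$ is analytic, $|a_{\mathbf l}(r)|\le Ce^{-2\tau|\mathbf l|_1}$ for some $C,\tau>0$, uniformly in $r$. Keep the indices whose coordinates are all below a large multiple of $\log K$. This leaves $m=\Theta((\log K)^d)$ terms and an error of at most $K^{-2}$. Put
\[
\bu_i=\big(e^{\tau|\mathbf l|_1}a_{\mathbf l}(r_i)\big)_{\mathbf l},\qquad\bv_j=\big(e^{-\tau|\mathbf l|_1}\mathsf T_{\mathbf l}(t_j)\big)_{\mathbf l}.
\]
The norms of these vectors are bounded independently of $K$, so after scaling we have a fixed $\Gamma$. Each effective cross gain is within $BK^{-2}$ of one. For large $K$, Theorem \ref{thm:inner} therefore applies with $q=\lfloor(mP/\Gamma^2)^{1/4}\rfloor$, which tends to infinity. The effective direct gains are again i.i.d., and their density modulo one is bounded independently of $K$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely
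\[
C_K(P)\ge\frac Km\big(\log q-O(1)\big)\ge\frac K{(\log K)^d}
\]
for all large $K$. This holds simultaneously for rational $P$, and hence for all $P$ by monotonicity.
\end{proof}

\begin{rem}
The lower bounds use the randomness of the direct gains. If $\gamma_i=h(r_i,t_i)$ exactly, then $\theta_i=1$ in the finite-rank scheme, and the desired signal is removed together with the interference. The outer bound covers this case as well, but we do not claim that it is tight there.
\end{rem}

\section{Conclusion}
\label{sec:conc}
We have found, to within a constant, the capacity per user of dense Gaussian interference networks whose constant cross gains follow an analytic law. At a fixed SNR the sum capacity grows linearly with the number of users exactly when the reciprocal of that law has finite rank. In that case beamforming followed by integer alignment attains the optimal DoF, $1/(2\rho)$ per user.

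Several questions remain open. For infinite rank, our bounds place the sum capacity between $K/(\log K)^d$ and $o(K)$, and the converse gives no useful rate of decay. Our proofs are for real gains; complex gains allow alignment in phase and call for a different invariant. Finally, the converse uses the smoothness of $h$, and it does not settle the capacity of an arbitrary channel matrix.

\begin{thebibliography}{99}
\bibitem{Carleial} A. B. Carleial, ``A case where interference does not reduce capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, 1975.
\bibitem{Sato} H. Sato, ``The capacity of the Gaussian interference channel under strong interference,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{ETW} R. Etkin, D. Tse and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
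\bibitem{Uncomp} ``The uncomputability of Gaussian network capacity,'' arXiv:2612.51166.
\bibitem{BPT} G. Bresler, A. Parekh and D. Tse, ``The approximate capacity of the many-to-one and one-to-many Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{SJVJ} S. Sridharan, A. Jafarian, S. Vishwanath and S. A. Jafar, ``Capacity of symmetric $K$-user Gaussian very strong interference channels,'' in \emph{Proc. IEEE Globecom}, 2008.
\bibitem{JV} A. Jafarian and S. Vishwanath, ``Achievable rates for $K$-user Gaussian interference channels,'' arXiv:1109.5336.
\bibitem{OE} O. Ordentlich and U. Erez, ``Interference alignment at finite SNR for time-invariant channels,'' arXiv:1104.5456.
\bibitem{OEN} O. Ordentlich, U. Erez and B. Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' arXiv:1206.0197.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
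\bibitem{MGMK} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{EO} R. Etkin and E. Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{WSV} Y. Wu, S. Shamai and S. Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{Jafar} S. A. Jafar, ``The ergodic capacity of phase-fading interference networks,'' arXiv:0902.0838.
\bibitem{JAP} O. Johnson, M. Aldridge and R. Piechocki, ``Interference alignment-based sum capacity bounds for random dense Gaussian interference networks,'' arXiv:0907.5165.
\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
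\bibitem{GTY} L. Grokop, D. Tse and R. Yates, ``Interference alignment for line-of-sight channels,'' arXiv:0809.3035.
\bibitem{NCNC} V. Ntranos, V. R. Cadambe, B. Nazer and G. Caire, ``Integer-forcing interference alignment,'' in \emph{Proc. IEEE ISIT}, 2013.
\bibitem{Tao} T. Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol. 19, 2010.
\bibitem{KM} I. Kontoyiannis and M. Madiman, ``Sumset and inverse sumset inequalities for differential entropy and mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\end{thebibliography}
\end{document}
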